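\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[UKenglish]{babel}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tom}{\widetilde{\omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Two-sided counting in sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a weighted hypergraph has about the expected number of copies of each complex on at most $\max\{2\Delta,3\Delta-3\}$ vertices, then it has the expected number of copies of every complex $H$ of maximum degree $\Delta$, up to a factor $(1\pm\xi)^{v(H)}$. Fewer than $2\Delta$ vertices do not suffice. We deduce a two-sided counting lemma for regular subgraphs of sparse hypergraphs whose hypotheses do not depend on $v(H)$.
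\end{abstract}

\maketitle

\section{Introduction}

A counting lemma asserts that a random-like structure contains about as many copies of a pattern $H$ as a random structure of the same density. For sparse hypergraphs the usual setting is a regular subgraph $\cG$ of a pseudorandom \emph{majorising hypergraph} $\Gamma$. The pseudorandomness that is available in number-theoretic applications is a linear forms condition, which says that all small complexes have the expected count in $\Gamma$. Conlon, Fox, and Zhao~\cite{CFZ} proved that complexes on $2v(H)$ vertices are enough for counting $H$.

When $H$ is large and has bounded degree, one would like hypotheses that depend on the degree alone. Allen, Davies, and Skokan~\cite{ADS} obtained half of a counting lemma from such hypotheses. For a $k$-complex $H$ of maximum degree $\Delta$, their Theorems~3 and~7 together bound the count of $H$ in $\cG$ from below, given counts in $\Gamma$ on
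\[
(\Delta+2)\max\{\Delta+2,\,4k^2+k\}
\]
vertices. They note that they have no matching upper bound, and they ask for better quantitative hypotheses. Their two-sided result~\cite[Theorem~6]{ADS} needs counts of complexes whose size grows with $v(H)$, and error parameters that shrink with it.

In this paper we prove the matching upper bound, and we reduce the size of the complexes in the hypotheses to the correct order of magnitude.

\subsection{Counting from small complexes}

Our first main contribution is an inequality (Theorem~\ref{thm:upper}) which holds in every weighted hypergraph. Per vertex, no complex of maximum degree $\Delta$ has a larger normalised count than the best complex on at most $\max\{2\Delta,3\Delta-3\}$ vertices. The second is a lower bound (Theorem~\ref{thm:lower}) from counts on $\max\{\Delta+2,2\Delta-2\}$ vertices.

There are two consequences for the results of~\cite{ADS}. The embedding lemma becomes a two-sided counting lemma, and needs counts in $\Gamma$ on fewer than $3\Delta+k(k+3)/2$ vertices (Theorem~\ref{thm:counting}). The property called typically hereditary counting, with size parameter $c^*$, follows from counts on $12\Delta$ vertices in place of $(\Delta+2)c^*$, however large $c^*$ is (Theorem~\ref{thm:THC}).

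Two-sided counting requires at least $2\Delta$ vertices. Our bound is therefore exact for $\Delta\le3$, and within a factor $3/2$ of the truth for every $\Delta$. We have not determined the exact value for $\Delta\ge4$.

\subsection{Related work}

The closest earlier upper bound is the reverse Sidorenko inequality of Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ}, which extends results of Kahn~\cite{Kahn} and of Galvin and Tetali~\cite{GT}. It bounds the count of a triangle-free graph by a product of counts of complete bipartite graphs, and it implies Theorem~\ref{thm:upper} for triangle-free graphs. That inequality fails for every graph with a triangle, and any edge of size three creates a triangle. Our Lemma~\ref{lem:decay} and Case~2 of Lemma~\ref{lem:main} are an entropy version of the induction step in~\cite{SSSZ}. To handle triangles we run the induction over all vertex orders and prove a sorting inequality. We also use conditionally independent copies, as in work on Sidorenko's conjecture~\cite{Sz}.

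For the lower bound we adapt an argument of Lov\'asz, Saks, and Schrijver~\cite{LSS} on orthogonal representations. We combine it with the idea, taken from~\cite{ADS}, of keeping the weight of each bad set below a threshold that grows during the embedding. Other related results are the counting lemma of~\cite{KMST} for certain fixed linear hypergraphs, and the approximate blow-up lemma of~\cite{ABHSD}, which is an embedding statement.

\subsection{Organisation}

Section~\ref{sec:main} contains definitions and statements, and Section~\ref{sec:sketch} motivates the proof of the upper bound, which is given in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we prove the lower bound and typically hereditary counting. Section~\ref{sec:reg} treats regular subgraphs. We finish with examples and open questions. The proofs do not rely on any of the results cited above.

\section{Main concepts and results}\label{sec:main}

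\subsection{Complexes, weighted hypergraphs, and homomorphisms}

We use the setting of~\cite{ADS}. A \emph{$k$-complex} $H$ is a down-closed family of sets of size at most $k$, called edges, which includes every singleton of a finite set $V(H)$. Adjacency, neighbourhoods $N(u)$, independent sets and \emph{maximum degree} always refer to the graph $H^{(2)}$ of edges of size two. For a finite set $J$, a complex is \emph{$J$-partite} if each vertex has an index in $J$ and the vertices of any edge have distinct indices. Many vertices may have the same index. From now on `complex' means `$J$-partite $k$-complex'.

A \emph{weighted $k$-graph} $\Gamma$ consists of non-empty finite sets $V_j$ for $j\in J$ and functions $\gamma_e\colon\prod_{j\in e}V_j\to[0,\infty)$ for $e\subseteq J$ with $1\le|e|\le k$. If $z$ is a vertex of a complex $F$ with index $j$ we put $V_z=V_j$, and $V_U=\prod_{z\in U}V_z$. For $f\in F$ we write $\gamma_f$ for the function belonging to the indices of $f$. The \emph{count} of $F$ is its homomorphism density
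\[
\Gamma(F)=\E\prod_{f\in F}\gamma_f(x_f)\,,
\]
where $x\in V_{V(F)}$ is uniformly random. The empty edge has weight $1$. (In~\cite{ADS} it has an arbitrary weight, which only rescales each estimate.) A \emph{density graph} $\cP$ gives a number $p(e)>0$ to each $e$, and $\cP(F)=\prod_{f\in F}p(f)$. On dividing each $\gamma_e$ by $p(e)$ we may assume that $p\equiv1$, and then we call $\Gamma$ \emph{normalised}.

\subsection{Pseudorandomness for the majorising hypergraph}

\begin{definition}
We say $\Gamma$ is \emph{$(\eta,m)$-counting}, with density graph $\cP$, if $\Gamma(F)=(1\pm\eta)\cP(F)$ for every complex $F$ with at most $m$ vertices.
\end{definition}

Throughout, $\Delta\ge2$. The sizes we need for one-sided and two-sided counting are
\[
m_1(\Delta)=\max\{\Delta+2,\,2\Delta-2\}\qquad\text{and}\qquad m_2(\Delta)=\max\{2\Delta,\,3\Delta-3\}\,.
\]

\begin{theorem}[Upper bound]\label{thm:upper}
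For every weighted $k$-graph $\Gamma$, density graph $\cP$, and non-empty complex $H$ of maximum degree at most $\Delta$,
\[
\Big(\frac{\Gamma(H)}{\cP(H)}\Big)^{1/v(H)}\le\max_{1\le v(F)\le m_2(\Delta)}\Big(\frac{\Gamma(F)}{\cP(F)}\Big)^{1/v(F)}\,.
\]
If $H^{(2)}$ is triangle-free then $m_2(\Delta)$ can be replaced by $2\Delta$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $\Delta$ and $0<\xi<1$ there is $\eta>0$ such that if $\Gamma$ is $(\eta,m_1(\Delta))$-counting then $\Gamma(H)\ge(1-\xi)^{v(H)}\cP(H)$ for every complex $H$ of maximum degree at most $\Delta$.

Moreover $m_1(\Delta)$ can be replaced by $\Delta+2$ if $H$ has an independent set $I$ such that $H^{(2)}-I$ contains no $K_{s,t}$ with $s,t\ge1$ and $s+t>\Delta+2$.
\end{theorem}

As $m_1(\Delta)\le m_2(\Delta)$, these theorems combine to give the following.

\begin{corollary}\label{cor:two}
For all $\Delta$ and $0<\xi<1$ there is $\eta>0$ such that if $\Gamma$ is $(\eta,m_2(\Delta))$-counting then $\Gamma(H)=(1\pm\xi)^{v(H)}\cP(H)$ for every complex $H$ of maximum degree at most $\Delta$.
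\end{corollary}

Taking disjoint unions shows that the error has to be exponential in $v(H)$.

Now let $J=[n]$. The \emph{link} of $x\in V_1$ is the weighted $k$-graph on $J\setminus\{1\}$ with weights $\gamma_e(\cdot)\gamma_{e\cup\{1\}}(x,\cdot)$ and densities $p(e)p(e\cup\{1\})$, where sets of size $k+1$ have weight and density $1$. Following~\cite[Definition~2]{ADS}, we say $\Gamma$ has \emph{typically hereditary counting}, or is \emph{$(\xi,c^*)$-THC}, if the following two conditions hold.
\begin{enumerate}
\item[(T1)] $\Gamma(R)=(1\pm v(R)\xi)\cP(R)$ for each complex $R$ with at most $c^*$ vertices, no more than four of which have the same index.
\item[(T2)] If $n\ge2$, the vertices of $V_1$ whose links are $(\xi,c^*)$-THC carry at least a $(1-\xi)$-fraction of the total weight of $V_1$.
\end{enumerate}

\begin{theorem}\label{thm:THC}
For all $\Delta$, $c^*$ and $0<\xi<1$ there is $\eta>0$ such that the following holds. Let $H$ be a complex on the vertex set $J=[n]$ with maximum degree at most $\Delta$, and suppose $\gamma_e\equiv1$ and $p(e)=1$ whenever $e\notin H$. If $\Gamma$ is $(\eta,12\Delta)$-counting then it is $(\xi,c^*)$-THC.
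\end{theorem}

None of these sizes can be reduced by more than a constant factor.

\begin{proposition}\label{prop:sharp}
Let $\Delta\ge2$ and $\eta,C>0$.
\begin{enumerate}
\item[(a)] There is a normalised $(\eta,2\Delta-1)$-counting bipartite weighted graph $\Gamma$ with $\Gamma(H)\ge C^{v(H)}$ for every $\Delta$-regular bipartite graph $H$.
\item[(b)] If $\Delta$ is even, there are a normalised $(\eta,\Delta+1)$-counting $\Gamma$ and a complex $H$ with $\Delta+2$ vertices and maximum degree $\Delta$ such that $\Gamma(H)=0$.
\item[(c)] If $c^*\ge8\Delta$ then Theorem~\ref{thm:THC} is false with $8\Delta-1$ in place of $12\Delta$.
\end{enumerate}
\end{proposition}

\subsection{Regularity and counting}

For $e\subseteq J$ with $|e|=\ell$, let $O^1_e$ and $O^2_e$ be the complexes with respectively one and two vertices of each index in $e$, in which every set with distinct indices is an edge. Let $\cG$ be a weighted $k$-graph with weights $g_e\le\gamma_e$, and let $\cG^e$ be obtained from $\cG$ by replacing $g_e$ with $\gamma_e$. As in~\cite{ADS}, $\cG$ is \emph{$(\eps,d)$-regular on $e$} if
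\[
\cG(O^1_e)=(d\pm\eps)\,\cG^e(O^1_e)\qquad\text{and}\qquad\cG(O^2_e)\le(d^{2^\ell}+\eps)\,\cG^e(O^2_e)\,.
\]
We write $\alpha\ll\beta_1,\dots,\beta_s$ if $\alpha>0$ is sufficiently small in terms of $\beta_1,\dots,\beta_s$, $k$ and $\Delta$.

\begin{theorem}[Counting lemma for bounded-degree complexes]\label{thm:counting}
Let $k,\Delta\ge2$ and $\xi,d_1,\dots,d_k\in(0,1)$. Let $\eta\ll d_1,\dots,d_k,\xi$, and let $\eps_\ell\ll d_\ell,\dots,d_k,\xi$ for each $\ell\in[k]$.

Suppose $\Gamma$ is $\big(\eta,m_2(\Delta)+k(k+3)/2\big)$-counting with density graph $\cP$. Suppose that $\cD$ is a density graph, and that for each $e\subseteq J$ of size $\ell\in[k]$ we have $g_e\le\gamma_e$ and $d(e)\ge d_\ell$, and $\cG$ is $(\eps_\ell,d(e))$-regular on $e$. Then every complex $H$ of maximum degree at most $\Delta$ satisfies
\[
\cG(H)=(1\pm\xi)^{v(H)}\cD(H)\cP(H)\,.
\]
For the lower bound alone, $m_2(\Delta)$ can be replaced by $m_1(\Delta)$.
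\end{theorem}

The regularity hypotheses and the hierarchy of constants are those of~\cite[Theorem~7]{ADS}. That theorem assumes that $\Gamma$ is THC, so our comparison is with its combination with~\cite[Theorem~3]{ADS}. For random hypergraphs THC can also be verified directly, and we say nothing new about that route.

\section{A sketch of the upper bound}\label{sec:sketch}

The following example motivates the notation. Suppose each $V_y$ has a subset of relative size $\exp(-\Delta r_y)$, and that $\gamma_{yz}$ equals $\exp(r_y+r_z)$ between these subsets and vanishes elsewhere. For a graph $F$ without isolated vertices we get
\[
\log\Gamma(F)=\sum_y r_y\big(\deg_F(y)-\Delta\big)\,.
\]
One can think of each vertex $y$ as owning a surplus $\Delta r_y$, from which it pays $r_y$ to each of its edges.

For general $\Gamma$ we expose a random homomorphism from $H$ one vertex at a time. When a vertex is exposed, it divides its current surplus equally among its unexposed neighbours. If no surplus ever becomes negative then $\Gamma(H)\le1$. To show this we prove an inequality for complete bipartite graphs formed from copies of two adjacent unexposed vertices $u$ and $v$.

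An exposed vertex adjacent to $v$ alone can usually be traded for a further copy of $u$. A common neighbour of $u$ and $v$ cannot, and this is the difficulty caused by triangles. We therefore reorder the exposed vertices so as to make the inequality as hard as possible. In that order, either the last vertex can be dropped or traded, or every exposed vertex is adjacent to $u$ or $v$. In the latter case there are few enough vertices to apply the hypothesis directly.

\section{Upper bounds in $\Gamma$}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Let $m=m_2(\Delta)$, or $m=2\Delta$ in the triangle-free case. We may assume that $\Gamma$ is normalised and that $\Gamma(H)>0$. After multiplying all vertex weights by a constant, we may also assume that $\Gamma(F)\le1$ whenever $v(F)\le m$, and we must show $\Gamma(H)\le1$.

\subsection{Entropy}

A \emph{configuration} is a complex $F$ with a random element $X$ of $V_{V(F)}$ such that $\gamma_f(X_f)>0$ almost surely for all $f\in F$. Writing $\mathbb{H}$ for entropy, for disjoint $U,C\subseteq V(F)$ we put
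\[
\phi(U)=\mathbb{H}(X_U)-\log|V_U|+\sum_{f\in F,\,f\subseteq U}\E\log\gamma_f(X_f)\,,\qquad\phi(U\mid C)=\phi(U\cup C)-\phi(C)\,.
\]
By Jensen's inequality $\phi(U)\le\log\Gamma(F[U])$, with equality if the probability of each value of $X_U$ is proportional to its weight. In particular
\begin{equation}\label{eq:small}
\phi(U)\le0\qquad\text{if }|U|\le m\,.
\end{equation}
Conditioning reduces entropy, and so for disjoint $A$, $B$, $C$ we have
\begin{equation}\label{eq:sub}
\phi(A\mid B\cup C)\le\phi(A\mid C)\qquad\text{if no vertex of $A$ is adjacent to a vertex of $B$.}
\end{equation}

\begin{lemma}[Copying]\label{lem:copy}
Given a configuration on $C\cup Z$, where $Z$ is non-empty and disjoint from $C$, and an integer $q\ge|Z|$, we can extend it to a configuration on $C\cup Z'$ with $|Z'|=q$ and $\phi(Z'\mid C)\ge\frac{q}{|Z|}\phi(Z\mid C)$.
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\dots,z_b\}$ and $C_i=C\cup\{z_1,\dots,z_{i-1}\}$. Choose $i$ with $\phi(z_i\mid C_i)\ge\phi(Z\mid C)/b$. Add $q-b$ vertices with the same index as $z_i$, each forming edges with exactly those subsets of $C_i$ which form edges with $z_i$. Sample their values independently from the law of $X_{z_i}$ conditioned on $X_{C_i}$. Each new vertex increases $\phi$ by $\phi(z_i\mid C_i)$.
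\end{proof}

We call this \emph{extending $Z$ over $C$}. Consider the blow-up of $H$ in which each vertex is replaced by infinitely many pairwise non-adjacent \emph{twins}, one of which is the vertex itself. Except in the final step of Lemma~\ref{lem:main}, our configurations are on induced subcomplexes of this blow-up. Note that if $Z$ consists of twins of one vertex then so does its extension $Z'$.

\subsection{Surpluses}

Fix the configuration $X$ on $H$ with $\phi(V(H))=\log\Gamma(H)$. Let $\sigma$ be a sequence of distinct vertices of $H$, which we also regard as a set, and let $\sigma_{<x}$ be the part of $\sigma$ before $x$. For $y\in V(H)\setminus\sigma$ define recursively
\begin{align*}
\delta_\sigma(y)&=\Delta-|N(y)\cap\sigma|\,,&P_\sigma(y)&=\sum_{x\in N(y)\cap\sigma}r_{\sigma_{<x}}(x)\,,\\
S_\sigma(y)&=P_\sigma(y)-\phi(y\mid\sigma)\,,&r_\sigma(y)&=S_\sigma(y)/\delta_\sigma(y)\,,
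\end{align*}
where $r_\sigma(y)=0$ if $\delta_\sigma(y)=0$. We call $S_\sigma(y)$ the \emph{surplus} of $y$. Twins of $y$ have the same value of $P_\sigma$ as $y$. For disjoint sets $A$ and $C$ of twins of vertices outside $\sigma$, in any configuration which extends $X_\sigma$, we put
\[
S_\sigma(A)=\sum_{z\in A}P_\sigma(z)-\phi(A\mid\sigma)\,,\qquad S_\sigma(A\mid C)=S_\sigma(A\cup C)-S_\sigma(C)\,.
\]

We say $\sigma$ is \emph{solvent} if the following holds. For each edge $uv$ of $H-\sigma$, each set $K$ made of $\delta_\sigma(v)$ twins of $u$ and $\delta_\sigma(u)$ twins of $v$, and each configuration on $\sigma\cup K$ extending $X_\sigma$, we have $S_\sigma(K)\ge0$. Both numbers of twins are positive, since $u$ and $v$ are adjacent and lie outside $\sigma$.

\begin{lemma}\label{lem:decay}
Let $\sigma$ be solvent and let $wv$ be an edge of $H-\sigma$. Let $Z$ be a set of $b$ twins of $v$, where $1\le b\le\delta_\sigma(w)$. Then in any configuration extending $X_{\sigma w}$ we have
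\[
S_{\sigma w}(Z)\ge\Big(1-\frac1{\delta_\sigma(v)}\Big)S_\sigma(Z)\,.
\]
\end{lemma}

\begin{proof}
Write $S=S_\sigma$, $a=\delta_\sigma(v)$ and $\theta=\delta_\sigma(w)/b\ge1$. Extend $\{w\}$ over $\sigma\cup Z$ to a set $A$ of $a$ twins, so that $S(A\cup Z)\le S(Z)+aS(w\mid Z)$. Each of these twins has the same joint law with $X_\sigma$ as $w$, so $S(A)\ge aS(w)$ by~\eqref{eq:sub}. Now extend $Z$ over $\sigma\cup A$ to a set $Z'$ of $\delta_\sigma(w)$ twins. By solvency,
\begin{align*}
0\le S(A\cup Z')&\le S(A)+\theta S(Z\mid A)=\theta S(A\cup Z)-(\theta-1)S(A)\\
&\le\theta S(Z)+\theta aS(w\mid Z)-(\theta-1)aS(w)\,.
\end{align*}
Hence $S(w\mid Z)-S(w)+S(w)/\theta\ge-S(Z)/a$. Since $b\,r_\sigma(w)=S(w)/\theta$, the left-hand side is exactly $S_{\sigma w}(Z)-S(Z)$.
\end{proof}

For distinct $y,z\in V(H)\setminus\tau$ define the symmetric quantity
\[
\kappa_\tau(y,z)=\one_{yz\in H}\big(r_\tau(y)+r_\tau(z)\big)+\phi(y\mid\tau)+\phi(z\mid\tau)-\phi(\{y,z\}\mid\tau)\,.
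\]
Directly from the definitions,
\begin{equation}\label{eq:kappa}
S_{\tau y}(z)=\delta_{\tau y}(z)\,r_\tau(z)+\kappa_\tau(y,z)\qquad\text{if }\delta_\tau(z)\ge1\,.
\end{equation}
If $\tau$ is solvent then $\kappa_\tau(y,z)\ge0$. For non-adjacent vertices this is~\eqref{eq:sub}, and for adjacent vertices it follows from~\eqref{eq:kappa} and Lemma~\ref{lem:decay} with $Z=\{z\}$.

\subsection{Sorting}

\begin{lemma}\label{lem:main}
Every sequence $\sigma$ is solvent.
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$. Fix $u$, $v$ and a configuration on $\sigma\cup K$, where $K=A\cup Z$ consists of a set $A$ of $a=\delta_\sigma(v)$ twins of $u$ and a set $Z$ of $b=\delta_\sigma(u)$ twins of $v$. If $\sigma$ is empty then $|K|=2\Delta$ and~\eqref{eq:small} applies. Otherwise, let $\mu(y)$ be the number of neighbours of $y\in\sigma$ in $K$. We have to show that
\[
\phi(K\mid\sigma)\le R(\sigma):=\sum_{y\in\sigma}\mu(y)\,r_{\sigma_{<y}}(y)\,.
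\]
The numbers $a$ and $b$ and the left-hand side do not depend on the order of $\sigma$. We are therefore free to reorder $\sigma$ in any way that does not increase $R$.

Define weights $\pi(y)\ge0$, starting from the end of $\sigma$, by
\begin{equation}\label{eq:pi}
\delta_{\sigma_{<y}}(y)\,\pi(y)=\mu(y)+\sum_{x\in N(y)\cap\sigma\text{ after }y}\pi(x)\,.
\end{equation}
If $\delta_{\sigma_{<y}}(y)=0$ then all neighbours of $y$ precede it, so the right-hand side is zero, and we set $\pi(y)=0$. In all cases
\begin{equation}\label{eq:term}
-\pi(y)\phi(y\mid\sigma_{<y})=\pi(y)\delta_{\sigma_{<y}}(y)\,r_{\sigma_{<y}}(y)-\pi(y)P_{\sigma_{<y}}(y)\,.
\end{equation}
Summing over $y$ and using~\eqref{eq:pi} gives
\begin{equation}\label{eq:R}
R(\sigma)=-\sum_{y\in\sigma}\pi(y)\,\phi(y\mid\sigma_{<y})\,.
\end{equation}

\smallskip\noindent\emph{Swapping two vertices.}
Suppose $\sigma$ begins with $\tau yz$. Let $\sigma'$ be obtained by swapping $y$ and $z$, and let $\pi'$ be its weights. The vertices after the pair have the same weights in both orders. For $x\in\{y,z\}$, let $\nu(x)$ be $\mu(x)$ plus the total weight of the neighbours of $x$ after the pair. Thus $\nu(z)=\delta_{\tau y}(z)\pi(z)$ and $\nu(y)=\delta_{\tau z}(y)\pi'(y)$. Summing~\eqref{eq:term} over the vertices after the pair only, we find
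\[
R(\sigma)=R_0+\nu(y)r_\tau(y)+\nu(z)r_{\tau y}(z)\,,
\]
where $R_0$ is not changed by the swap. By~\eqref{eq:kappa} we have $\nu(z)r_{\tau y}(z)=\nu(z)r_\tau(z)+\pi(z)\kappa_\tau(y,z)$, both sides being zero if $\delta_{\tau y}(z)=0$. The same calculation applies to $\sigma'$, and so
\begin{equation}\label{eq:swap}
R(\sigma)-R(\sigma')=\kappa_\tau(y,z)\big(\pi(z)-\pi'(y)\big)\,.
\end{equation}
Here $\kappa_\tau(y,z)\ge0$, because $\tau$ is solvent by induction.

Choose the order to minimise $R$ and, subject to this, so that the list of weights read from the end is lexicographically smallest. By~\eqref{eq:swap} we have $\pi'(y)\ge\pi(z)$ for every consecutive pair $yz$. If $y$ and $z$ are not adjacent then $\pi(y)=\pi'(y)$. If they are, then~\eqref{eq:pi} shows that $\pi(y)$ is a convex combination of $\pi'(y)$ and $\pi(z)$. Hence $\pi$ is non-increasing along $\sigma$.

\smallskip\noindent\emph{Case 1: some $y\in\sigma$ has $\mu(y)=0$.}
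Suppose $y$ is followed by $z$, and let $\tau=\sigma_{<y}$. At most $\delta_{\tau z}(y)$ neighbours of $y$ come after $z$, and each has weight at most $\pi(z)$. So $\pi'(y)\le\pi(z)$, and the swap does not increase $R$. The weights after $y$ are still non-increasing, so we can repeat this until $y$ is last. Now $\sigma=\tau y$ for some $\tau$, and~\eqref{eq:sub} and induction give $\phi(K\mid\sigma)\le\phi(K\mid\tau)\le R(\tau)=R(\sigma)$.

\smallskip
In the remaining cases every vertex of $\sigma$ is adjacent to $u$ or $v$. Write $\sigma=\tau w$, so that $\pi(w)=\mu(w)/\delta_\tau(w)$.

\smallskip\noindent\emph{Case 2: $w$ is adjacent to only one of $u$ and $v$, and $\pi(w)\le1$.}
Say $w$ is adjacent to $v$. Then $b\le\delta_\tau(w)$, $\delta_\tau(v)=a+1$ and $\delta_\tau(u)=b$. Lemma~\ref{lem:decay} gives $S_\sigma(Z)\ge\frac a{a+1}S_\tau(Z)$, and~\eqref{eq:sub} gives $S_\sigma(A\mid Z)\ge S_\tau(A\mid Z)$. Extend $A$ over $\tau\cup Z$ to a set $A'$ of $a+1$ twins. As $\tau$ is solvent,
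\[
S_\sigma(K)\ge\frac a{a+1}\Big(S_\tau(Z)+\frac{a+1}aS_\tau(A\mid Z)\Big)\ge\frac a{a+1}S_\tau(A'\cup Z)\ge0\,.
\]

\smallskip\noindent\emph{Case 3: $\pi(w)\ge1$, or $w$ is adjacent to both $u$ and $v$.}
We have $|\sigma|\le(\Delta-a)+(\Delta-b)$, so $\phi\le0$ on every initial segment of $\sigma$. Since $\pi$ is non-increasing, summation by parts in~\eqref{eq:R} gives
\[
R(\sigma)\ge-\pi(w)\phi(\sigma)\,.
\]
Suppose $\pi(w)\ge1$. As $|\sigma\cup K|\le2\Delta$, we get $\phi(K\mid\sigma)\le-\phi(\sigma)\le R(\sigma)$ from~\eqref{eq:small}.

Finally suppose $\pi(w)<1$. Then $uvw$ is a triangle, $|\sigma|\le2\Delta-3$, and $\pi(w)=|K|/\delta_\tau(w)$. Extend $K$ over $\sigma$ to a set $K'$ of $\delta_\tau(w)\le\Delta$ vertices. The resulting configuration has at most $3\Delta-3\le m$ vertices, so
\[
0\ge\phi(\sigma\cup K')\ge\phi(\sigma)+\phi(K\mid\sigma)/\pi(w)\,.
\]
Again $\phi(K\mid\sigma)\le R(\sigma)$, as required.
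\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\sigma$ be any ordering of $V(H)$. Each vertex $y$ starts with surplus $-\phi(y)\ge0$. Its surplus stays non-negative when a neighbour is appended to the sequence, by Lemmas~\ref{lem:decay} and~\ref{lem:main}, and when a non-neighbour is appended, by~\eqref{eq:sub}. Each $x$ has at most $\delta_{\sigma_{<x}}(x)$ later neighbours, so $\sum_yP_{\sigma_{<y}}(y)\le\sum_xS_{\sigma_{<x}}(x)$. Therefore
\[
\log\Gamma(H)=\sum_y\phi(y\mid\sigma_{<y})=\sum_y\big(P_{\sigma_{<y}}(y)-S_{\sigma_{<y}}(y)\big)\le0\,.\qedhere
\]
\end{proof}

\section{Lower bounds and THC}\label{sec:lower}

In this section $\Gamma$ is normalised. Given a complex $F$, a set $U\subseteq V(F)$ and a vertex $u\notin U$, define the following functions of $x\in V_{V(F)}$:
\[
\omega_U=\prod_{f\in F,\,f\subseteq U}\gamma_f(x_f)\,,\qquad
\omega_{u,U}=\prod_{f\in F,\,u\in f\subseteq U+u}\gamma_f(x_f)\,,\qquad
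\rho_{u,U}=\E_{x_u}\omega_{u,U}\,.
\]
Note that $\rho_{u,U}=\rho_{u,N(u)\cap U}$. For $Y\subseteq V(F)$, the \emph{rooted count} $\rho_{F,Y}(x_Y)$ is the average of $\prod_{f\in F,\,f\not\subseteq Y}\gamma_f(x_f)$ over the variables outside $Y$.

\begin{lemma}\label{lem:ext}
Let $\eta\le1$. Suppose that each complex obtained from an induced subcomplex of $F$ by duplicating at most one vertex has count $1\pm\eta$. Then $\E\,\omega_Y|\rho_{F,Y}-1|\le3\,|V(F)\setminus Y|\sqrt\eta$.
\end{lemma}

\begin{proof}
Expanding the square gives $\E\,\omega_U(\rho_{u,U}-1)^2\le4\eta$. By the Cauchy--Schwarz inequality, $\E_{x_u}\omega_{U+u}$ and $\omega_U$ are therefore within $3\sqrt\eta$ in $L^1$. Averaging over further variables does not increase this distance. Now remove the vertices outside $Y$ one at a time.
\end{proof}

\subsection{Avoiding bad sets}

Let $H$ be a complex on $[n]$ of maximum degree at most $\Delta$, and let $0<\eps\le1/2$. A \emph{test} is a pair $(Y,B)$ with $\emptyset\ne Y\subseteq[n]$ and $B\subseteq V_Y$, and $x$ \emph{fails} it if $x_Y\in B$. For each $u$ and each non-empty $T\subseteq N(u)$ we have the \emph{standard test} $\big(T,\{|\rho_{u,T}-1|>\eps\}\big)$.

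Fix a family of tests containing the standard ones, and suppose each single vertex has count $1\pm\eps$. Let $\tom_U$ be $\omega_U$ multiplied by the indicators of passing each test with $Y\subseteq U$. For $u\notin U$ we then have
\begin{equation}\label{eq:pass}
\rho_{u,U}=1\pm\eps\qquad\text{wherever }\tom_U>0\,.
\end{equation}
Say a test \emph{ends at} $v$ if $\max Y=v$. Let $Y_v\subseteq[v-1]$ consist of the earlier neighbours of $v$ and the other vertices of the tests ending at $v$. Define a function of $x_{Y_v}$ by
\[
D_v=\E_{x_v}\big[\omega_{v,[v-1]}\,\one(\text{$x$ fails a test ending at $v$})\big]\,.
\]

\begin{lemma}\label{lem:avoid}
For all $\Delta$, $L$ and $0<\xi<1$ there is $\beta>0$ such that the following holds. Suppose that each test has at most $L$ vertices, that each vertex is in at most $L$ tests, and that $\E\,\tom_{Y_v}D_v\le\beta$ for all $v$. Then there is a family of \emph{good} tuples $x_{[t]}$, for $0\le t\le n$, which includes the empty tuple and satisfies $\tom_{[t]}(x)>0$, and such that for each good $x_{[t]}$ with $t<n$,
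\[
\E_{x_{t+1}}\big[\omega_{t+1,[t]}\,\one(\text{$x_{[t+1]}$ is good})\big]\ge(1-\xi)\rho_{t+1,[t]}\,.
\]
\end{lemma}

\begin{proof}
Join two vertices if they lie in a common edge or test, and let $B_v$ be the ball of radius two about $v$ in this graph. Then $|B_v|\le M$ for some $M=M(\Delta,L)$, and each vertex lies in at most $M$ of these balls. Put $\lambda=8M/\xi$ and $\beta=\xi\lambda^{-M}/4$.

For $t<v$, multiply $D_v$ by those factors of $\tom_{[t]\cup Y_v}$ which are not factors of $\tom_{[t]}$, and average over $x_{Y_v\setminus[t]}$. Call the result $q_{t,v}(x_{[t]})$. Then $q_{0,v}\le\beta$ and $q_{v-1,v}=D_v$. If $s=t+1<v$ then
\begin{equation}\label{eq:mart}
\E_{x_s}\tom_{[s]}q_{s,v}\le2\,\tom_{[t]}q_{t,v}\,.
\end{equation}
Indeed, if $s\in Y_v$ this is an equality without the factor $2$. If $s\notin Y_v$ then $D_v$ does not depend on $x_s$, and with $U=[t]\cup Y_v$ we have $\E_{x_s}\tom_{U+s}\le\tom_U\rho_{s,U}\le2\tom_U$ by~\eqref{eq:pass}. Moreover, if $s\notin B_v$ then $q_{s,v}=q_{t,v}$, as the two are averages of the same factors.

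Call $x_{[t]}$ good if $\tom_{[t]}>0$ and $q_{t,v}\le\beta\lambda^{|B_v\cap[t]|}$ for all $v>t$. Take a good $x_{[t]}$, and give each $x_s$ the weight $\omega_{s,[t]}/|V_s|$. The total weight is $\rho_{s,[t]}\ge1/2$. The choices failing a test which ends at $s$ have weight $q_{t,s}\le\beta\lambda^M$. For each $v>s$ with $s\in B_v$, the remaining choices which violate the bound on $q_{s,v}$ have weight at most $2/\lambda$, by~\eqref{eq:mart} and Markov's inequality. In all we lose at most $\beta\lambda^M+2M/\lambda=\xi/2$.
\end{proof}

\subsection{The lower bound}

To verify the hypothesis of Lemma~\ref{lem:avoid} from very small counts, we show that it hardly matters which vertex of a bounded set is embedded last. The use of a path in the complement comes from~\cite{LSS}. A \emph{biclique} is a graph $K_{s,t}$ with $s,t\ge1$, not necessarily induced.

\begin{lemma}\label{lem:order}
Let $\Gamma$ be $(\eta,m)$-counting with $m\ge\Delta+2$, and use just the standard tests, with $\eps=\eta^{1/4}\le1/2$. Suppose $H^{(2)}[U]$ has no biclique on more than $m$ vertices. For $v\in U$ let $a_v=\tom_{U-v}\,\omega_{v,U-v}$. Then $\E(a_v-\tom_U)=O(\eps)$, where the implied constant depends only on $|U|$ and $\Delta$.
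\end{lemma}

\begin{proof}
We use induction on $|U|$. Note that $\tom_U\le a_v\le\omega_U$. By induction and~\eqref{eq:pass}, adding one vertex at a time, we have $\E\,\tom_{U'}\ge1-O(\eps)$ for each proper subset $U'$ of $U$. Hence $\E\,a_v\ge1-O(\eps)$.

We claim that $\E|a_v-a_{v'}|=O(\eps)$ for all $v,v'\in U$. If $|U|\le m$ then $\E\,\omega_U\le1+\eta$, so both functions are within $O(\eps)$ of $\omega_U$ in $L^1$. If $|U|>m$ then the complement of $H^{(2)}[U]$ is connected, so it is enough to consider distinct non-adjacent $v$ and $v'$. Put $U'=U-v-v'$. Then
\[
\tom_{U'}\,\omega_{v',U'}\,\omega_{v,U'}-a_v=\big(\tom_{U'}\,\omega_{v',U'}-\tom_{U'+v'}\big)\,\omega_{v,U'}\ge0\,.
\]
Average first over $x_v$, using~\eqref{eq:pass}, and then apply the induction hypothesis to $U'+v'$. This shows that the expectation is $O(\eps)$. The first term on the left is symmetric in $v$ and $v'$, and the claim follows.

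Now consider one of the boundedly many tests $(T,B)$ with $T\subseteq U$. If there is $v'\in U\setminus T$ then $a_{v'}\one_B=0$, so $\E\,a_v\one_B=O(\eps)$ by the claim. If $T=U$ then $\E\,a_v\one_B\le\E\,\omega_T\one_B\le3\sqrt\eta/\eps=3\eps$. Here we apply Lemma~\ref{lem:ext} to $H[T+u]$, where $u$ is the vertex defining the test, and this uses counts on at most $\Delta+2$ vertices. Summing over the tests completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first statement let $m=m_1(\Delta)$ and let $I$ be a maximal independent set. Then $H-I$ has maximum degree at most $\Delta-1$, so its bicliques have at most $2\Delta-2\le m$ vertices. For the second statement let $m=\Delta+2$ and use the given $I$.

Let $\eps=\eta^{1/4}$. We apply Lemma~\ref{lem:avoid} to $H'=H-I$, with $\xi/2$ in place of $\xi$, using all standard tests of $H$ whose vertices lie in $H'$. We can take $L=\Delta2^\Delta$. The sets $Y_v$ have bounded size, and
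\[
\E\,\tom_{Y_v}D_v=\E\big(\tom_{Y_v}\omega_{v,Y_v}-\tom_{Y_v+v}\big)=O(\eps)
\]
by Lemma~\ref{lem:order}. So the hypothesis holds when $\eta$ is small. Counting good tuples vertex by vertex gives $\E\,\tom_{V(H')}\ge\big((1-\xi/2)(1-\eps)\big)^{v(H')}$. Since $I$ is independent, and each $u\in I$ has $\rho_{u,N(u)}\ge1-\eps$ wherever $\tom_{V(H')}>0$, we conclude that
\[
\Gamma(H)\ge(1-\eps)^{|I|}\,\E\,\tom_{V(H')}\ge(1-\xi)^{v(H)}\,.\qedhere
\]
\end{proof}

\subsection{Small counts imply THC}

\begin{proof}[Proof of Theorem~\ref{thm:THC}]
Normalising commutes with taking links. Put $\eps=\xi/(2c^*)$. Consider the count of a complex $R$ as in (T1) in the iterated link of $x_1,\dots,x_t$, where all indices of $R$ exceed $t$. Edges of $R$ whose indices do not form an edge of $H$ have weight $1$ in this link, so we delete them. The count then factorises over the components of $R$. It is thus enough to show that it is $1\pm\eps$ when $R$ is connected.

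Let $Y$ be the set of vertices in $[t]$ adjacent in $H$ to an index of $R$. Let $F$ be the complex on $Y\cup V(R)$ whose edges are the sets $S\cup f$ with $S\subseteq Y$ and $f\in R$ whose indices form an edge of $H$. The count in question is $\rho_{F,Y}(x_Y)$. When $Y\neq\emptyset$, add the test $\big(Y,\{|\rho_{F,Y}-1|>\eps\}\big)$ to the standard tests. As $R$ is connected, the sizes of the tests and the number of distinct tests containing any vertex are at most some $L=L(\Delta,c^*)$. Let $\beta$ be given by Lemma~\ref{lem:avoid}.

Take a test $(Y,B)$ ending at $v$. Attach to $H[Y_v+v]$, along $Y$, the complex defining the test: this is $F$, or a new twin of $u$ in the case of a standard test. The result has bounded size and maximum degree at most $4\Delta$. Duplicating one vertex raises the maximum degree by at most one, and $m_2(4\Delta+1)=12\Delta$. By Corollary~\ref{cor:two}, all counts needed for Lemma~\ref{lem:ext} are therefore $1\pm\eta_1$, where $\eta_1\to0$ as $\eta\to0$. Hence
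\[
\E\,\omega_{Y_v+v}\one_B\le3c^*\sqrt{\eta_1}/\eps\,,
\]
and summing over tests gives $\E\,\tom_{Y_v}D_v\le\beta$ for small $\eta$. Corollary~\ref{cor:two} also gives the count $1\pm\eps$ when $Y=\emptyset$.

A good tuple passes all tests within its range, so its link satisfies (T1). By downward induction on $t$, Lemma~\ref{lem:avoid} now shows that the link of each good $x_{[t]}$ with $t<n$ is $(\xi,c^*)$-THC. The case $t=0$ is the theorem.
\end{proof}

\section{Counting in regular subgraphs}\label{sec:reg}

As in~\cite{ADS}, we pass from $\Gamma$ to $\cG$ one uniformity at a time. The Cauchy--Schwarz argument is of the kind used in~\cite{Gowers,CFZ}. Lemma~\ref{lem:ext} lets us carry it out without doubling the number of vertices.

\begin{lemma}\label{lem:layer}
For all $\ell$, $m$ and $d,\eta'\in(0,1)$ there is $\eta>0$ such that the following holds. Let $\cC$, with weights $c_e$, be normalised and $(\eta,m+\ell+1)$-counting. Let $\cC'$ be obtained by replacing $c_e$, for each $\ell$-set $e$, with a function $g_e$ such that $0\le g_e\le c_e/d$ and
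\[
\cC'(O_e^1)=(1\pm\eta)\,\cC(O_e^1)\,,\qquad\cC'(O_e^2)\le(1+\eta)\,\cC(O_e^2)\,.
\]
Then $\cC'$ is normalised and $(\eta',m)$-counting.
\end{lemma}

\begin{proof}
We may assume $m\ge\ell$. Put $q=2^\ell$, and let $o(1)$ refer to $\eta\to0$. Fix an $\ell$-set $e$. For real functions $h_1,\dots,h_q$ on $V_e$, let $\langle h_1,\dots,h_q\rangle$ be the count of $O^2_e$ with these functions on its $q$ edges of size $\ell$, and the weights of $\cC$ on its smaller edges. Let $\|h\|=\langle h,\dots,h\rangle^{1/q}$. The weights of $\cC$ are non-negative, so applying the Cauchy--Schwarz inequality once for each index in $e$ gives
\begin{equation}\label{eq:GCS}
|\langle h_1,\dots,h_q\rangle|\le\|h_1\|\cdots\|h_q\|\,.
\end{equation}

Let $F$ be a complex with at most $m$ vertices which has an edge with index set $e$. We call this edge $e$ too, and its vertices $1,\dots,\ell$. Suppose $|h|\le c_e/d$. For the other edges $f$, suppose $0\le b_f\le c_f$, with $b_f=c_f$ if $f\supsetneq e$. We claim that
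\begin{equation}\label{eq:vN}
\Big|\E\,h(x_e)\prod_{f\in F,\,f\ne e}b_f(x_f)\Big|^q\le(1+\eta)^{q-1}\big(\|h\|^q+o(1)\big)\,.
\end{equation}
Let $F_i$ be obtained from $F$ by duplicating each of $1,\dots,i$. Let $Q_i$ be the count of $F_i$ in which copies of $e$ get the function $h$, copies of any other $f\supseteq[i]$ get $b_f$, and copies of the remaining $f$ get $c_f$. The edges of $F_{i-1}$ not containing $i$ have weights between $0$ and those of $\cC$. Hence the Cauchy--Schwarz inequality gives
\[
Q_{i-1}^2\le\cC(F_{i-1}-i)\,Q_i\le(1+\eta)Q_i\,,
\]
and so $|Q_0|^q\le(1+\eta)^{q-1}Q_\ell$. In $Q_\ell$, every edge other than the copies of $e$ has its weight from $\cC$. Let $Y$ be the vertex set of the doubled edge $e$. Since $v(F_\ell)\le m+\ell$, Lemma~\ref{lem:ext} applies, and
\[
\big|Q_\ell-\|h\|^q\big|\le d^{-q}\,\E\,\omega_Y|\rho_{F_\ell,Y}-1|=o(1)\,.
\]
This proves~\eqref{eq:vN}.

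Next we show that $\|g_e-c_e\|=o(1)$, by an inequality of Clarkson type (compare~\cite{Hatami}). By hypothesis $\|g_e\|$ and $\|c_e\|$ are at most $1+o(1)$. Expand $\|g_e+c_e\|^q+\|g_e-c_e\|^q$ multilinearly. The terms with an odd number of entries $c_e$ cancel, so~\eqref{eq:GCS} bounds the sum by $2^q+o(1)$. On the other hand, \eqref{eq:vN} with $F=O_e^1$, $b_f=c_f$ and $h=(g_e+c_e)/2$ gives $\|g_e+c_e\|^q\ge2^q-o(1)$. Thus $\|g_e-c_e\|=o(1)$.

Finally, take any $F$ with at most $m$ vertices, and change the weights on its $\ell$-edges from those of $\cC$ to those of $\cC'$ one edge at a time. After multiplying the weights of the other $\ell$-edges by $d$, each change in the count has the form bounded in~\eqref{eq:vN}, with $h=g_e-c_e$. There are at most $2^m$ edges, so $\cC'(F)=\cC(F)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Let $\cC^{(\ell)}$ have weight $g_e/(d(e)p(e))$ if $|e|\le\ell$, and $\gamma_e/p(e)$ otherwise. Put $n_k=m_2(\Delta)$ and $n_{\ell-1}=n_\ell+\ell+1$, so that $n_0=m_2(\Delta)+k(k+3)/2$. Let $\eta_k$ be given by Corollary~\ref{cor:two}. For $\ell=k,\dots,1$, let $\eta_{\ell-1}$ be given by Lemma~\ref{lem:layer} for the inputs $\ell$, $n_\ell$, $d_\ell$, $\eta_\ell$. We require $\eps_\ell\le\eta_{\ell-1}d_\ell^{2^\ell}$ and $\eta\le\eta_0$, which agrees with the stated hierarchy.

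By assumption $\cC^{(0)}$ is $(\eta_0,n_0)$-counting. Regularity on the $\ell$-sets supplies the remaining hypotheses of Lemma~\ref{lem:layer} for $\cC^{(\ell-1)}$ and $\cC^{(\ell)}$. By induction $\cC^{(k)}$ is $(\eta_k,m_2(\Delta))$-counting, and we apply Corollary~\ref{cor:two} to it. For the last statement, start from $n_k=m_1(\Delta)$ and use Theorem~\ref{thm:lower}.
\end{proof}

\section{Concluding remarks}

\subsection{Examples}

The constructions below are variants of familiar ones: a small dense spot, and a parity obstruction.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Let $N$ be large and $|V_1|=|V_2|=N^{2\Delta-1}$. Give one pair in $V_1\times V_2$ the weight $1+N^4$, and give all other pairs and all vertices the weight $1$. For a bipartite graph $F$,
\[
\Gamma(F)=\sum_{F'}N^{4e(F')-(2\Delta-1)v(F')}\,,
\]
where $F'$ runs over the subgraphs without isolated vertices. If $0<v(F')\le2\Delta-1$ then $4e(F')\le v(F')^2\le(2\Delta-1)v(F')$, and by parity one of these inequalities is strict. So $\Gamma(F)=1+O(1/N)$ when $v(F)\le2\Delta-1$. If $H$ is $\Delta$-regular then the term $F'=H$ is $N^{v(H)}$.

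(b) Let $\Delta=2k-2$ and $J=[k]\times\{0,1\}$. Let $H$ be the complex on $J$ whose edges are the sets with distinct first coordinates. Take parts of size $N$, and for each $(k-1)$-edge $f$ of $H$ choose a uniformly random $\chi_f\colon V_f\to\{\pm1\}$. For each $k$-edge $e$ of $H$ put $\gamma_e=1+s_e\prod_{f\subset e,\,|f|=k-1}\chi_f$, where $s_e=-1$ for one $e$ and $s_e=1$ for the rest. All other weights are $1$.

Each $(k-1)$-edge of $H$ lies in two $k$-edges, so $\prod_e(\gamma_e-1)=-1$ everywhere. Some $\gamma_e$ therefore vanishes at each point, and $\Gamma(H)=0$. Now suppose $v(F)\le2k-1$, and delete the edges of $F$ which do not lie over edges of $H$. Some first coordinate is used by at most one vertex of $F$, so each $k$-edge of $F$ has a $(k-1)$-subset lying in no other $k$-edge. In the expansion of $\Gamma(F)$, each term other than $1$ thus has a factor $\chi_f(x_f)$ which appears exactly once. Its second moment over the choice of the $\chi_f$ is $O(1/N)$. For large $N$, some choice makes all these terms small.

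(c) Let $H=K_{\Delta,\Delta}$, and put on each of its edges the weights from (a) with $4\Delta$ in place of $\Delta$. The result is $(\eta,8\Delta-1)$-counting, but (T1) fails for $R=K_{4\Delta,4\Delta}$.
\end{proof}

\subsection{Open questions}

We do not know whether $2\Delta$ vertices always suffice in Theorem~\ref{thm:upper}. Larger complexes are used only in the last paragraph of the proof of Lemma~\ref{lem:main}, where a common neighbour of $u$ and $v$ has fewer than $\Delta$ neighbours in $\sigma\cup K$. The first open case is $\Delta=4$, for which the answer is $8$ or $9$.

For the lower bound, Proposition~\ref{prop:sharp}(b) shows that $m_1(\Delta)$ is best possible for $\Delta\in\{2,4\}$, and that the second statement of Theorem~\ref{thm:lower} is best possible for all even $\Delta$. It would be interesting to know whether $\Delta+2$ vertices suffice for every $H$, including those with large bicliques.

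Finally, it is asked in~\cite{SSSZ} whether, for each $\Delta$, finitely many $\Delta$-regular graphs account for all maximisers of the number of homomorphisms per vertex. Theorem~\ref{thm:upper} gives a finite family of graphs to compare with, but they need not be $\Delta$-regular, so it does not answer that question.

\end{document}
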